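\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr} \DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp} \DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lc}{lc}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{quest}{Question}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
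\let\le=\leqslant \let\ge=\geqslant

\begin{document}

\title[A Bernstein inequality for Euler characteristics]{A Bernstein inequality for Euler characteristics of $p$-torsion Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $kG$ be the completed group algebra of a compact $p$-adic analytic group over a finite field of characteristic $p$. To each $p$-regular $g\in G$ we attach an integer $\beta(g)$: the dimension of its centralizer, plus half the generic rank of a family of alternating forms. We prove that a finitely generated $kG$-module of dimension less than every $\beta(g)$ has trivial Euler characteristic, and we bound the ranks of the dimension filtration on the Grothendieck group accordingly. This strengthens theorems of Ardakov and Wadsley, in which only the centralizer appears. For $\GL_n(\Zp)$ the threshold rises from $n$ to $n(n+1)/2$, which is best possible if $p>n$. We determine exactly when the earlier bound on the ranks is attained in every dimension. The new bound is attained for virtually Heisenberg groups and for Iwahori subgroups of $\GL_n$, but not for all groups.
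\end{abstract}

\maketitle

\section{Introduction}

\subsection{Iwasawa modules}
Let $G$ be a compact $p$-adic analytic group of dimension $d$, let $k$ be a finite field of characteristic $p$ and order $q$, and let
\[kG:=\varprojlim k[G/U]\]
be the completed group algebra. A finitely generated $kG$-module $M$ has a canonical dimension $d(M)\le d$ and an Euler characteristic $\chi(G,M)$. If $G$ has no elements of order $p$ then
\[\chi(G,M)=\prod_{j\ge0}|H_j(G,M)|^{(-1)^j}.\]
For other $G$ we use the extension of this definition given in \cite[\S 8.4]{AW}. This paper is about how large $M$ has to be before $\chi(G,M)$ can differ from $1$.

\subsection{The dimension filtration}\label{Quest}
Write $\cF_i$ for the category of finitely generated $kG$-modules of dimension at most $i$, and $\alpha_i:K_0(\cF_i)\to K_0(\cF_d)$ for the map induced by inclusion. The Euler characteristic is trivial throughout $\cF_i$ exactly when $\alpha_i$ has rank zero. Ardakov and Wadsley \cite[\S 1.2, \S 1.5]{AW} raised the following

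\begin{quest} For which $i$ does $\alpha_i$ vanish, and what is its rank in general?\end{quest}

\subsection{Earlier work}\label{Earlier}
Let $G_{\reg}$ be the set of elements of $G$ of finite order prime to $p$. The group $G$ acts on it by conjugation, and a finite cyclic group $\cG_k$ acts through $g\mapsto g^q$. There are finitely many $G\times\cG_k$-orbits.

Serre \cite{Ser} settled the vanishing question for $i=0$, and Ardakov and Wadsley \cite{AW1} settled it for $i=d-1$. The main theorems of \cite{AW} apply to all $i$. They say that $\chi(G,M)=1$ if $d(M)<\dim C_G(g)$ for all $g\in G_{\reg}$, and that $\rk\alpha_i$ is at most the number of orbits on
\[S_i:=\{g\in G_{\reg}:\dim C_G(g)\le i\}.\]
Equality is proved there for $i\in\{0,d-1,d\}$ and for virtually abelian $G$. It is shown to fail for a Heisenberg group extended by an involution, by means of Wadsley's Bernstein inequality for Heisenberg groups \cite{W1}.

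Wadsley \cite{W2} later studied related questions for modules which are not $p$-torsion. A Bernstein inequality for semisimple groups is known with $p$-adic coefficients \cite{AW2}; see \cite{Tim} for a first step modulo $p$. We know of no previous improvement on the bounds of \cite{AW} for general $G$.

\subsection{Trivial Euler characteristics}
Let $\fg$ be the $\Qp$-Lie algebra of $G$. For $g\in G_{\reg}$ we have $\fg=\fc_g\oplus\fm_g$, where $\fc_g$ and $\fm_g$ are the kernel and the image of $\Ad(g)-1$. Here $\dim\fc_g=\dim C_G(g)$ and $[\fc_g,\fm_g]\subseteq\fm_g$. We identify $\fc_g^*$ with the space of linear forms on $\fg$ that vanish on $\fm_g$. Each $\lambda\in\fc_g^*$ gives an alternating form $\omega_\lambda(x,y)=\lambda([x,y])$ on $\fm_g$. Define
\[r(g):=\tfrac12\max_{\lambda\in\fc_g^*}\rk\omega_\lambda\qquad\text{and}\qquad\beta(g):=\dim C_G(g)+r(g).\]
Note that $r(g)=0$ if and only if $\fm_g$ is an ideal of $\fg$.

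\begin{MainThm}\label{A} If $M$ is a finitely generated $kG$-module and $d(M)<\beta(g)$ for every $g\in G_{\reg}$, then $\chi(G,M)=1$.\end{MainThm}

The proof is given in (\ref{PfA}). For reductive groups, the effect is to replace the dimension of a maximal torus by that of a Borel subgroup.

\begin{MainThm}\label{B} Let $\mathbf G$ be a connected reductive group over a finite extension $E$ of $\Qp$, let $G$ be a compact open subgroup of $\mathbf G(E)$, and put
\[b:=\tfrac12[E:\Qp](\dim\mathbf G+\rk\mathbf G),\]
where $\rk\mathbf G$ is the absolute rank. Then $\chi(G,M)=1$ whenever $d(M)<b$. If some $g\in G_{\reg}$ is a regular element of an $E$-split maximal torus, then there is a module of dimension $b$ with $\chi(G,M)\ne1$.\end{MainThm}

The last hypothesis holds for $\GL_n(\mathcal O_E)$ when the residue field of $E$ has more than $n$ elements. See (\ref{Red}) for the proof.

\subsection{The rank of $\alpha_i$}
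Let $\Sigma_i:=\{g\in G_{\reg}:\beta(g)\le i\}$. This is a union of orbits contained in $S_i$.

\begin{MainThm}\label{C}
\begin{enumerate}[{(}a{)}]
\item $\rk\alpha_i$ is at most the number of $G\times\cG_k$-orbits on $\Sigma_i$.
\item $\rk\alpha_i$ equals the number of orbits on $S_i$ for every $i$ if and only if $\fm_g$ is an ideal of $\fg$ for every $g\in G_{\reg}$.
\end{enumerate}
\end{MainThm}

Part (a) is proved in (\ref{PfA}) and part (b) in (\ref{Ideal}).

\subsection{Some special cases}
\begin{MainThm}\label{D} The bound in Theorem \ref{C}(a) is an equality in each of the following cases:
\begin{enumerate}[{(}a{)}]
\item $G$ is arbitrary and $i\in\{0,1,d-1,d\}$;
\item $G$ is a compact open subgroup of $\GL_2(\Qp)$, or of the multiplicative group of the quaternion division algebra over $\Qp$;
\item $G$ is an Iwahori subgroup of $\GL_n(E)$;
\item $\fg$ is a Heisenberg Lie algebra.
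\end{enumerate}
\end{MainThm}

This is proved in (\ref{Ideal}), (\ref{Red}) and (\ref{Heis}). In part (a) only $i=1$ is new. One would like equality to hold always, but (\ref{CEx}) shows that it does not. So we do not answer Question \ref{Quest} for every group. For instance, we do not know all the ranks for $\GL_3(\Zp)$.

\subsection{The method}
The argument of \cite{AW} uses only the associated graded module of $M$ over a polynomial ring, so it cannot detect the Lie bracket. In characteristic zero, the extra term $r(g)$ is what Gabber's theorem on characteristic varieties \cite{Gab} would predict. That theorem is not available modulo $p$, and we use a counting argument instead, in the spirit of the orbit method \cite{How}.

Let $N$ be an open normal uniform subgroup. We twist $M$ by characters of $N^{p^n}$ with values in a truncated polynomial ring. If the class of $M$ is nonzero at $g$, then each $g$-invariant character gives large homology, and so do all its $N$-conjugates. An interpolation argument bounds the total homology over all characters in terms of $d(M)$. Comparing the two estimates gives $d(M)\ge\beta(g)$.

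\section{Generalities}

\subsection{Notation and known results}\label{Known}
Modules are finitely generated right modules unless we say otherwise, and $d(0)=-\infty$. Fix an open normal uniform subgroup $N$ of $G$, and put $N_n:=N^{p^n}$ and $\overline G:=G/N$. We write $N=\exp L$, where $L\subset\fg$ is a powerful Lie lattice \cite[Chapters 4 and 9]{DDMS}. The algebra $kN$ is local of global dimension $d$. Its graded ring for the powers of the maximal ideal is a polynomial ring in $d$ variables \cite[Theorem 7.24]{DDMS}, and $d(M)$ is the dimension of $\gr M$ \cite[\S 5.4]{AB}. In particular $d(M)$ is unaffected by finite extension or restriction of scalars.

Let $\varphi_V$ denote the Brauer character of a finite dimensional module $V$. Its values lie in a cyclotomic field, which we embed both in $\mathbb C$ and in a finite extension $F$ of $\Qp$. Following \cite{AW}, put
\[\theta_N[M]:=\sum_{j=0}^d(-1)^j[H_j(N,M)],\qquad\rho_N[M]:=\sum_{j=0}^d(-1)^j\varphi_{H_j(N,M)}.\]
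The first lies in the Grothendieck group of $k\overline G$-modules and the second is a function on $G_{\reg}$. Each vanishes if and only if the other does. We use the following facts from \cite{AW}.

\begin{enumerate}[{(}a{)}]
\item $\rho_N$ identifies $F\otimes K_0(\cF_d)$ with the algebra of $F$-valued functions on the finite set of $G\times\cG_k$-orbits in $G_{\reg}$. The image of $F\otimes K_0(\cF_i)$ is an ideal (\S 3.6, \S 8.2, \S 9.2).
\item $\log_q\chi(G,M)=(\theta_N[M],k)$, where $(-,-)$ is the non-degenerate rational bilinear form with $(P,V)=\dim_k\Hom_{k\overline G}(P,V)$ for projective $P$ (\S 8.3, \S 8.4).
\item For a nonzero $k\overline G$-module $V$ we have $d(M\otimes_kV)=d(M)$ and $\theta_N[M\otimes_kV]=\theta_N[M]\cdot[V]$ (\S 9.2).
\item If $H\le G$ is closed, then $kG$ is flat over $kH$, and induction from $H$ to $G$ raises dimension by $d-\dim H$ (\S 11.1).
\item $\rho_N[k](g)=\det(1-\Ad(g^{-1}))$ (Theorem 4.5).
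\item If $z\ne1$ lies in $N$ and is central in $G$, and a power of $z-1$ kills $M$, then $\rho_N[M]=0$ (Proposition 12.2).
\end{enumerate}

\subsection{The threshold of an element}\label{Delta}
\begin{defn} For $g\in G_{\reg}$, let $\delta(g)$ be the least dimension of a $kG$-module $M$ with $\rho_N[M](g)\ne0$.\end{defn}

Such modules exist by (\ref{Known})(a).

\begin{lem}
\begin{enumerate}[{(}i{)}]
\item $\rk\alpha_i$ is the number of orbits on $\{g\in G_{\reg}:\delta(g)\le i\}$.
\item $\chi(G,M)=1$ for all $M\in\cF_i$ if and only if $i<\delta(g)$ for all $g\in G_{\reg}$.
\end{enumerate}
\end{lem}
\begin{proof} An ideal in the algebra of functions on a finite set consists of all functions supported on some subset, which gives (i). If $i<\delta(g)$ for all $g$, then $\theta_N$ vanishes on $\cF_i$ and (\ref{Known})(b) applies. Otherwise some $M\in\cF_i$ has $\theta_N[M]\ne0$. By non-degeneracy there is a $k\overline G$-module $V$ with
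\[0\ne(\theta_N[M],V^*)=(\theta_N[M]\cdot[V],k)=\log_q\chi(G,M\otimes_kV),\]
and $M\otimes_kV\in\cF_i$.\end{proof}

\subsection{Equivariant resolutions}\label{Res}
Fix $g\in G_{\reg}$ and put $\Gamma:=N\rtimes\langle g\rangle\le G$. For a $k\Gamma$-module $M$ we abbreviate
\[\tau_N(M):=\sum_j(-1)^j\varphi_{H_j(N,M)}(g).\]
We use the same notation for other uniform groups on which $g$ acts. By Maschke's Theorem we can choose generators equivariantly at each step of a minimal free resolution of $M$ over $kN$. This gives a resolution $P_*\to M$ by $k\Gamma$-modules
\[P_j=H_j(N,M)\otimes_kkN,\qquad 0\le j\le d,\]
where $g$ acts diagonally, by conjugation on the second factor.

Since $\langle g\rangle$ has order prime to $p$, we have $L=L_0\oplus L_1$ with $L_0=L\cap\fc_g$ and $L_1=L\cap\fm_g$.

\begin{lem} $|\tau_{N_n}(M)|\ge p^{n\dim\fc_g}\,|\tau_N(M)|$ for all $n\ge0$.\end{lem}
\begin{proof} The complex $P_*\otimes_{kN_n}k$ computes $H_*(N_n,M)$, and its terms are $H_j(N,M)\otimes_kk[N/N_n]$. The Brauer character of a permutation module counts fixed points, so $\tau_{N_n}(M)=|C_{N/N_n}(g)|\,\tau_N(M)$. The image of $\exp L_0$ in $N/N_n$ has $p^{n\dim\fc_g}$ elements, all fixed by $g$.\end{proof}

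\subsection{Induction}\label{Ind}
The next result lets us enlarge the field and pass to subgroups when constructing modules.

\begin{prop} Let $k'$ be a finite extension of $k$, let $H$ be a closed uniform subgroup of $N$ normalised by $g$, and let $M'$ be a module over $k'[[H\rtimes\langle g\rangle]]$ with $\tau_H(M')\ne0$. Then $\delta(g)\le d(M')+d-\dim H$.\end{prop}
\begin{proof} We may assume that $k'$ contains the $m$-th roots of unity, where $m$ is the order of $g$. Let $M$ be induced from $M'$ to $\Gamma$. By (\ref{Known})(d), $M$ has dimension $d(M')+d-\dim H$ and $H_*(N,M)\cong H_*(H,M')$ as $\langle g\rangle$-modules. Hence $\tau:=\tau_N(M)$ is nonzero.

For each character $\eta:\langle g\rangle\to k'^\times$, let $M_\eta$ be induced from $M\otimes\eta$ to $G$, so that $d(M_\eta)=d(M)$. Then $H_j(N,M_\eta)$ is induced from $H_j(N,M)\otimes\eta$ to $\overline G$. By orthogonality of characters,
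\[f:=\sum_\eta\varphi_\eta(g)^{-1}\rho_N[M_\eta]\]
is induced from the function on $\langle g\rangle$ which is $m\tau$ at $g$ and zero elsewhere. So the values of $f/\tau$ are non-negative, and the value at $g$ is positive. Restriction of scalars to $k$ replaces a Brauer character $\varphi$ by $x\mapsto\sum_{0\le i<[k':k]}\varphi(x^{q^i})$. Applied to $f$, this gives a function which is still nonzero at $g$. Hence some $M_\eta$, viewed as a $kG$-module, has $\rho_N[M_\eta](g)\ne0$.\end{proof}

\subsection{The key result}\label{Key}
\begin{thm} Let $M$ be a $k\Gamma$-module with $\tau_N(M)\ne0$. Then $d(M)\ge\beta(g)$. Consequently $\delta(g)\ge\beta(g)$ for all $g\in G_{\reg}$.\end{thm}

The proof occupies the next two sections. There is nothing to prove if $d=0$, so we assume there that $d\ge1$.

\section{Three estimates}

\subsection{Growth of homology}\label{Growth}
Bounds of the following kind are familiar, especially in degree zero; see for example \cite{EP}. We include the short proof.

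\begin{lem} For each nonzero $kN$-module $M$ there is a constant $C$ such that $\sum_j\dim_kH_j(N_n,M)\le Cp^{n\,d(M)}$ for all $n$.\end{lem}
\begin{proof} Write $S=\gr kN=k[X_1,\dots,X_d]$, where $X_i$ is the symbol of $\exp(x_i)-1$ for a basis $x_1,\dots,x_d$ of $L$. The ring $\gr k[N/N_n]$ is a quotient of $\overline S:=S/(X_1^{p^n},\dots,X_d^{p^n})$, and equals it because both have dimension $p^{nd}$. Now $H_j(N_n,M)=\Tor_j^{kN}(M,k[N/N_n])$. The spectral sequence for $\Tor$ over a complete filtered algebra \cite[Proposition 8.1]{Tot} gives
\[\dim_kH_j(N_n,M)\le\dim_k\Tor_j^S(\gr M,\overline S).\]
A fixed finite graded free resolution of $\gr M$ shows that the module on the right lives in degrees at most $t:=dp^n+c$, with $c$ independent of $n$. The Koszul resolution of $\overline S$ then shows that its dimension is at most $\binom dj\sum_{i\le t}\dim_k\gr_iM$. This is $O(t^{d(M)})$.\end{proof}

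\subsection{Complexes over a truncated polynomial ring}\label{Trunc}
A free complex with nonzero Euler characteristic must have long cyclic summands in its homology. It is important that the bound below does not involve the individual ranks.

\begin{lem} Let $v\ge1$, $e=4(d+1)v+1$ and $R=k[h]/(h^e)$. Let $C_*$ be a complex of free $R$-modules of finite rank, concentrated in degrees $0,\dots,d$, and put $\chi=\sum_j(-1)^j\rk C_j$. Then
\[\sum_j\dim_kh^vH_j(C_*)\ge v|\chi|.\]\end{lem}
\begin{proof} For a finite $R$-module $U$, let $\nu_a(U)$ be the number of cyclic summands of length greater than $a$. This is the minimal number of generators of $h^aU$. Recall that the minimal number of generators is subadditive in extensions and, over $R$, does not increase on passing to submodules or quotients.

Write $Z_j$, $B_j$ and $H_j$ for the cycles, boundaries and homology. For $0\le a\le e-1$ we claim that
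\begin{align}
\rk C_j&=\nu_a(Z_j)+\nu_{e-1-a}(B_{j-1}),\label{e1}\\
\nu_a(B_j)&\le\nu_a(Z_j),\label{e2}\\
\nu_{a+2v}(Z_j)&\le\nu_a(B_j)+\nu_{2v}(H_j).\label{e3}
\end{align}
By Smith normal form there are integers $0\le s_i\le e$, for $1\le i\le\rk C_j$, with $Z_j\cong\bigoplus R/(h^{s_i})$ and $B_{j-1}\cong\bigoplus R/(h^{e-s_i})$. This gives (\ref{e1}), and (\ref{e2}) is clear. For (\ref{e3}), observe that the submodule $h^a(h^{2v}Z_j\cap B_j)$ of $h^{a+2v}Z_j$ lies in $h^aB_j$, and that the quotient is an image of $h^{2v}H_j$.

Let $\epsilon_j=1$ if $(-1)^j\chi>0$, and $\epsilon_j=0$ otherwise. Define
\[a_0=(e-1)/2,\qquad a_j'=a_j-2v\epsilon_j,\qquad a_{j+1}=e-1-a_j'.\]
For $0\le j\le d$, both $a_j$ and $a_j'$ are within $2v(j+1)$ of $a_0=2v(d+1)$, so they lie in $[0,e-1]$. As $B_{-1}=B_d=0$, equation (\ref{e1}) yields
\[\chi=\sum_{j=0}^d(-1)^j\bigl(\nu_{a_j}(Z_j)-\nu_{a_j'}(B_j)\bigr).\]
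We may assume that $\chi\ne0$, and multiply by its sign. The terms with $\epsilon_j=0$ are then at most $0$ by (\ref{e2}), and the others are at most $\nu_{2v}(H_j)$ by (\ref{e3}). So $|\chi|\le\sum_j\nu_{2v}(H_j)$. Finally, $\dim_kh^vU\ge v\,\nu_{2v}(U)$ for any $U$.\end{proof}

\subsection{Conjugates of invariant linear forms}\label{Count}
Let $L^*=\Hom_{\Zp}(L,\Zp)$, and let $L_0^*\subseteq L^*$ be the sublattice of forms vanishing on $L_1$. These are the $g$-invariant forms. Put
\[X:=\{\lambda\circ\Ad(y):\lambda\in L_0^*,\ y\in N\}.\]

\begin{lem} There is a constant $c>0$ such that, for all $n$, the image of $X$ in $L^*/p^nL^*$ has at least $c\,p^{n(\dim\fc_g+2r(g))}$ elements.\end{lem}
\begin{proof} Put $D=\dim\fc_g+2r(g)$, and choose $\lambda\in L_0^*$ with $\rk\omega_\lambda=2r(g)$. The analytic map $L\times L_0^*\to L^*$ given by $(x,\mu)\mapsto\mu\circ\Ad(\exp x)$ has derivative
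\[(x,\mu)\longmapsto\mu+\lambda([x,-])\]
at $(0,\lambda)$. The image of the derivative contains $\fc_g^*$, and its projection to $\fm_g^*$ has dimension at least $\rk\omega_\lambda$. So the derivative has rank at least $D$. Composing with a suitable coordinate projection $L^*\to\Zp^D$ gives a submersion at $(0,\lambda)$. Hence the projection of $X$ contains a coset of $p^s\Zp^D$ for some $s$, and we can take $c=p^{-sD}$.\end{proof}

\section{Proof of Theorem \ref{Key}}

\subsection{Characters of congruence subgroups}\label{Chars}
Fix a $k\Gamma$-module $M$ with $\tau_N(M)\ne0$, and its resolution $P_*$ from (\ref{Res}). Extending scalars, we may assume that $k\langle g\rangle$ is a product of copies of $k$. Let $l\ge1$ be an integer, which will tend to infinity. Put
\[v=dlp^l,\qquad e=4(d+1)v+1,\qquad R=k[h]/(h^e),\qquad u=1+h,\]
and let $n$ be the least integer with $p^n\ge e+p^l$. Then $l\le n$, $p^{n-l}=O(l)$ and $u^{p^n}=1$.

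By the Campbell--Hausdorff formula, $x\mapsto\exp(p^nx)$ induces a $\Gamma$-equivariant isomorphism of groups $L/p^nL\to N_n/N_{2n}$. So for each $\lambda\in\Xi:=L^*/p^nL^*$ there is a left $kN_n$-module $R_\lambda$, equal to $R$, on which $\exp(p^nx)$ acts as $u^{\lambda(x)}$. For a finite dimensional left $kN_n$-module $T$ write
\[\mathcal H_j(T):=\Tor_j^{kN_n}(M,T)=H_j(P_*\otimes_{kN_n}T).\]
Each $\mathcal H_j(R_\lambda)$ is an $R$-module. We will estimate in two ways the sum over $\Xi$ of the numbers
\[w(\lambda):=\sum_j\dim_kh^v\mathcal H_j(R_\lambda).\]

\subsection{A lower bound}\label{Lower}
\begin{prop} If $\lambda$ lies in the image of $X$ in $\Xi$, then
\[w(\lambda)\ge v\,p^{n\dim\fc_g}\,|\tau_N(M)|.\]\end{prop}
\begin{proof} For $y\in\Gamma$, the rule $x\otimes t\mapsto xy\otimes t$ defines an isomorphism of complexes of $R$-modules
\[P_*\otimes_{kN_n}R_\lambda\longrightarrow P_*\otimes_{kN_n}R_{\lambda\circ\Ad(y)}.\]
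So $w$ is constant on $N$-orbits, and we may assume that $\lambda$ comes from $L_0^*$. The same rule then gives an $R$-linear action of $\langle g\rangle$ on $C_*:=P_*\otimes_{kN_n}R_\lambda$. Decompose $C_*=\bigoplus_\eta C_*^\eta$ according to the characters $\eta$ of $\langle g\rangle$. Each $C_*^\eta$ is a complex of free $R$-modules; let $\chi_\eta$ be the alternating sum of their ranks.

Since $C_*/hC_*=P_*\otimes_{kN_n}k$ computes $H_*(N_n,M)$ with its action of $g$, we have $\sum_\eta\chi_\eta\varphi_\eta(g)=\tau_{N_n}(M)$. Applying Lemma \ref{Trunc} to each $C_*^\eta$ gives
\[w(\lambda)\ge v\sum_\eta|\chi_\eta|\ge v\,|\tau_{N_n}(M)|.\]
Now use Lemma \ref{Res}.\end{proof}

\subsection{An upper bound}\label{Upper}
In characteristic zero, the regular representation of $N_n/N_{2n}$ would be the direct sum of its characters. Over $R$ there is an approximate decomposition of this kind, provided that we treat only a limited range of characters at a time.

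\begin{prop} $\displaystyle\sum_{\lambda\in\Xi}w(\lambda)\le e\,p^{(n-l)d}\sum_j\dim_kH_j(N_{n+l},M)$.\end{prop}
\begin{proof} Choose a basis $x_1,\dots,x_d$ of $L$, and identify $\Xi$ with $(\mathbb Z/p^n)^d$ by $\lambda_i=\lambda(x_i)$. Partition $\Xi$ into $p^{(n-l)d}$ boxes $I=I_1\times\dots\times I_d$, where each $I_i$ consists of $p^l$ consecutive residues. It is enough to show, for each box and each $j$, that
\begin{equation}\label{box}
\sum_{\lambda\in I}\dim_kh^v\mathcal H_j(R_\lambda)\le e\dim_kH_j(N_{n+l},M).
\end{equation}
Consider the commutative ring
\[T:=R[Y_1,\dots,Y_d]/(f_1,\dots,f_d),\qquad f_i:=\prod_{a\in I_i}(1+Y_i-u^a).\]
Let $\mathfrak n$ be the ideal $(h,Y_i)$ of $T$. Since $h$ divides each $1-u^a$, the relation $f_i=0$ gives $\mathfrak n^{p^l}\subseteq h\,\mathfrak n^{p^l-1}$. Hence $\mathfrak n^{p^l-1+e}=0$, and in particular $Y_i^{p^n}=0$. We can therefore make $T$ into an $N_n/N_{2n}$-module by letting $\exp(p^nx_i)$ act as $1+Y_i$.

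Now $T$ is free over $R$, and
\[T/hT=k[Y_1,\dots,Y_d]/(Y_1^{p^l},\dots,Y_d^{p^l})\cong k[N_n/N_{n+l}].\]
Filtering $T$ by powers of $h$ gives
\begin{equation}\label{HT}
\dim_k\mathcal H_j(T)\le e\dim_kH_j(N_{n+l},M).
\end{equation}

For $\lambda\in I$ define $R$-linear maps $\pi_\lambda:T\to R_\lambda$ and $\iota_\lambda:R_\lambda\to T$ as follows. The first is evaluation at $Y_i=u^{\lambda_i}-1$, and the second is given by
\[\iota_\lambda(1)=\prod_{i=1}^d\ \prod_{a\in I_i\setminus\{\lambda_i\}}(1+Y_i-u^a).\]
Each $1+Y_i-u^{\lambda_i}$ kills $\iota_\lambda(1)$, so both maps are $N_n$-equivariant. Clearly $\pi_\mu\iota_\lambda=0$ for $\mu\ne\lambda$, while $\pi_\lambda\iota_\lambda$ is multiplication by $\prod_i\prod_{a\ne\lambda_i}(u^{\lambda_i}-u^a)$.

For fixed $i$, the differences $\lambda_i-a$ run through the nonzero classes modulo $p^l$. For $0\le s<l$, exactly $p^{l-s}-p^{l-s-1}$ of them have $p$-adic valuation $s$, and each of these contributes a unit times $h^{p^s}$. So $\pi_\lambda\iota_\lambda$ is a unit times $h^{v'}$, where
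\[v'=dl(p^l-p^{l-1})\le v.\]
It follows that the image of the composite
\[\bigoplus_{\lambda\in I}\mathcal H_j(R_\lambda)\longrightarrow\mathcal H_j(T)\longrightarrow\bigoplus_{\lambda\in I}\mathcal H_j(R_\lambda)\]
contains $\bigoplus_\lambda h^v\mathcal H_j(R_\lambda)$. Together with (\ref{HT}), this proves (\ref{box}).\end{proof}

\subsection{Conclusion}\label{PfA}
Combine Lemma \ref{Count} and Proposition \ref{Lower} on one side with Proposition \ref{Upper} and Lemma \ref{Growth} on the other:
\[c\,p^{n(\dim\fc_g+2r(g))}\cdot v\,p^{n\dim\fc_g}|\tau_N(M)|\le\sum_{\lambda\in\Xi}w(\lambda)\le e\,p^{(n-l)d}\cdot Cp^{(n+l)d(M)}.\]
The constants $c$, $C$ and $|\tau_N(M)|$ are positive and do not depend on $l$. Moreover $e/v$ is bounded, $l\le n$ and $p^{n-l}=O(n)$. Therefore
\[p^{2n\beta(g)}=O\bigl(n^d\,p^{2n\,d(M)}\bigr)\]
as $l$, and with it $n$, tends to infinity. This forces $d(M)\ge\beta(g)$. If $M$ is a $kG$-module then $\rho_N[M](g)=\tau_N(M)$, so $\delta(g)\ge\beta(g)$. This proves Theorem \ref{Key}. \qed

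\begin{proof}[Proof of Theorems \ref{A} and \ref{C}(a)] Insert the inequality $\delta\ge\beta$ into Lemma \ref{Delta}.\end{proof}

\section{Some special cases}

By Lemma \ref{Delta}, the bound of Theorem \ref{C}(a) is attained for all $i$ precisely when $\delta=\beta$. We now construct modules which give upper bounds for $\delta$.

\subsection{Two constructions}\label{Constr}
Part (i) below extends the construction of \cite[\S 11.3]{AW}, and part (ii) is also a consequence of \cite[Proposition 10.6]{AW}.

\begin{lem} Let $g\in G_{\reg}$.
\begin{enumerate}[{(}i{)}]
\item If $\fh\subseteq\fm_g$ is a $g$-stable Lie subalgebra, then $\delta(g)\le d-\dim\fh$.
\item If $\fm_g\ne0$, then $\delta(g)\le d-1$.
\end{enumerate}\end{lem}
\begin{proof} (i) The lattice $L\cap\fh$ is powerful, so $H=\exp(L\cap\fh)$ is uniform. As $g$ fixes no nonzero vector of $\fh$, we have $\tau_H(k)\ne0$ by (\ref{Known})(e). Apply Proposition \ref{Ind}.

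(ii) For a suitable finite extension $k'$ there is a nonzero $a$ in the maximal ideal of $A=k'N$ with $g^{-1}ag=\eta(g)a$ and $\eta(g)\ne1$. Since $A$ is a domain, $M=A/aA$ has dimension $d-1$ and $\tau_N(M)=1-\varphi_\eta(g)\ne0$. Apply Proposition \ref{Ind} again.\end{proof}

\subsection{When the centralizer gives the right answer}\label{Ideal}
\begin{cor} $\delta(g)=\dim C_G(g)$ if and only if $\fm_g$ is an ideal of $\fg$.\end{cor}
\begin{proof} If $\fm_g$ is an ideal, use Theorem \ref{Key} and Lemma \ref{Constr}(i) with $\fh=\fm_g$. If it is not, then $r(g)>0$ and Theorem \ref{Key} gives $\delta(g)>\dim C_G(g)$.\end{proof}

Theorem \ref{C}(b) follows at once by Lemma \ref{Delta}.

\begin{proof}[Proof of Theorem \ref{D}(a),(b)] We must show that $\beta(g)\le i$ implies $\delta(g)\le i$. This is clear for $i=d$. If $\beta(g)\le d-1$ then $\fm_g\ne0$, and Lemma \ref{Constr}(ii) applies. If $r(g)>0$ then $\fc_g\ne0$, so $\beta(g)\ge2$. Hence $\beta(g)\le1$ implies $r(g)=0$, and then $\delta(g)=\beta(g)$ by the Corollary. This proves (a).

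In case (b) we have $\dim\fm_g\le2$ for every $g$. So either $r(g)=0$ or $\beta(g)=d-1$, and in both cases we have just seen that $\delta(g)=\beta(g)$.\end{proof}

\subsection{Reductive groups}\label{Red}
Let $E$, $\mathbf G$, $G$ and $b$ be as in Theorem \ref{B}.

\begin{prop} For every $g\in G_{\reg}$,
\[\beta(g)=\tfrac12\bigl(d+\dim C_G(g)\bigr)\ge b.\]
If $g$ lies in a Levi factor of a parabolic $E$-subgroup of $\mathbf G$, and this Levi factor has Lie algebra $\fc_g$, then $\delta(g)=\beta(g)$.\end{prop}
\begin{proof} Being semisimple, $g$ lies in a maximal $E$-torus of $\mathbf G$. The Lie algebra $\mathfrak t$ of this torus is contained in $\fc_g$. Choose a non-degenerate $\mathbf G$-invariant symmetric $E$-bilinear form $\langle-,-\rangle$ on $\fg$ and a regular element $x\in\mathfrak t$. Then $\lambda=\mathrm{Tr}_{E/\Qp}\langle x,-\rangle$ is $g$-invariant, and the radical of $\lambda([-,-])$ on $\fg$ is $\mathfrak t$. As $\fc_g$ and $\fm_g$ are orthogonal for this alternating form, $\omega_\lambda$ is non-degenerate. So $2r(g)=\dim\fm_g$, which gives the formula. The inequality holds because $\mathfrak t\subseteq\fc_g$.

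For the last part, the Lie algebra of the unipotent radical is a $g$-stable subalgebra of $\fm_g$ of dimension $\frac12\dim\fm_g$. Apply Lemma \ref{Constr}(i).\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] The first assertion follows from the Proposition and Theorem \ref{A}. If $g$ is regular in a split maximal torus, then a Borel subgroup containing this torus shows that $\delta(g)=b$. By Lemma \ref{Delta}(ii), some $M\in\cF_b$ has $\chi(G,M)\ne1$, and $d(M)=b$ by the first assertion.\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(c)] The standard Iwahori subgroup is an extension of $(\kappa^\times)^n$ by a pro-$p$ group, where $\kappa$ is the residue field of $E$. By the Schur--Zassenhaus Theorem, every $p$-regular element is conjugate to a diagonal matrix of Teichm\"uller representatives. The centralizer of a diagonal matrix is a Levi factor of a parabolic $E$-subgroup, so $\delta=\beta$.\end{proof}

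Explicitly, $\rk\alpha_i$ is in this case the number of $\cG_k$-orbits of $t\in(\kappa^\times)^n$ with
\[[E:\Qp]\Bigl(n^2+\sum_{a\in\kappa^\times}n_a(t)^2\Bigr)\le2i,\]
where $n_a(t)$ is the number of entries of $t$ equal to $a$.

\subsection{Heisenberg groups}\label{Heis}
Suppose that $\fz=[\fg,\fg]$ has dimension one and is the centre of $\fg$. The element $g$ need not stabilise any nonzero isotropic subspace of $\fm_g$, so Lemma \ref{Constr} is not enough. We use instead automorphisms of the Iwasawa algebra which do not come from the group. They are of a kind familiar from quantum tori.

\begin{thm} If $\fg$ is a Heisenberg Lie algebra, then $\delta(g)=\beta(g)$ for all $g\in G_{\reg}$.\end{thm}
\begin{proof} If $g$ acts nontrivially on $\fz$, then $\fz\subseteq\fm_g$ and Corollary \ref{Ideal} applies. So assume that $\fz\subseteq\fc_g$. Then $[\fc_g,\fm_g]\subseteq\fz\cap\fm_g=0$, so the bracket is a symplectic form on $\fm_g$. Thus $\dim\fm_g=2r$ and $\beta(g)=d-r$, where $r=r(g)$. Let $H=\exp(L_1\oplus(L\cap\fz))$. By Proposition \ref{Ind} we may enlarge $k$ to contain the eigenvalues of $g$, and it is enough to find a $g$-equivariant module $M$ over $A=kH$ with $d(M)=\dim H-r$ and $\tau_H(M)\ne0$.

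The lattice $L_1$ is an orthogonal sum of $g$-stable lattices $L^{(a)}$, on each of which the form is $p^a$ times a unimodular form. To see this, divide the form by the largest possible power of $p$, lift a $g$-stable complement to the radical of its reduction to a $g$-stable summand, pass to the orthogonal complement, and repeat. Symplectic bases of the $L^{(a)}$ give a pro-$p$ presentation of $H$ with generators $x_1,y_1,\dots,x_r,y_r,z$. The relations are $x_iy_i=y_ix_iz^{p^{a_i}}$, and all other pairs of generators commute.

Let $J$ be the maximal ideal of $A$, and let $\mathcal A$ be the profinite group of $k$-algebra automorphisms of $A$ that fix $z$. It acts with open pro-$p$ kernel on
\[V:=J/(J^2+(z-1)A)=\bigoplus_aV^{(a)},\qquad V^{(a)}=L^{(a)}\otimes_{\Zp}k.\]
For $c\in k$, replacing $y_1$ by $y_1(1+c(x_1-1))$ and keeping the other generators preserves the relations. This defines a homomorphism from $H$ to the pro-$p$ group $1+J$, and hence an element of $\mathcal A$. It acts on $V$ as a transvection along $x_1$ with parameter $c$. Varying the symplectic basis, we obtain every transvection of $V^{(a)}$ whose direction is defined over $\mathbb F_p$ and whose parameter lies in $k$. These generate all the root subgroups of $\Sp(V^{(a)})$. So the image of $\mathcal A$ contains $\prod_a\Sp(V^{(a)})$.

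In this product, $g$ is conjugate to an element that scales $x_i$ by $\zeta_i$ and $y_i$ by $\zeta_i^{-1}$, for some $\zeta_i\in k^\times\setminus\{1\}$. Let $A_i\subseteq A$ be the Iwasawa algebra of the closed subgroup generated by $x_i,y_i,z$. By the previous paragraph applied to $A_i$, the matrix $\mathrm{diag}(\zeta_i,\zeta_i^{-1})$ lifts to an automorphism $\gamma_i$ of $A_i$ which fixes $z$. We can choose the lift to have finite order prime to $p$. As the $A_i$ commute with each other, the $\gamma_i$ combine to give a $p$-regular element $\gamma\in\mathcal A$. Now $g$ and $\gamma$ have conjugate images in $\mathcal A$ modulo an open normal pro-$p$ subgroup. By the Schur--Zassenhaus Theorem they are conjugate in $\mathcal A$.

Choose a $\gamma_i$-eigenvector in the maximal ideal of $A_i$ that lifts the class of $x_i-1$ in $V$. Transporting these from $\gamma$ to $g$, we obtain pairwise commuting $g$-eigenvectors $b_1,\dots,b_r\in J$, with eigenvalues $\zeta_i\ne1$, which are linearly independent modulo $J^2$. Their symbols form a regular sequence in $\gr A$. Hence their Koszul complex is an equivariant minimal free resolution of $M=A/\sum_ib_iA$, and $d(M)=\dim H-r$. Finally $\tau_H(M)=\prod_i(1-\tilde\zeta_i)\ne0$, where $\tilde\zeta_i$ is the Brauer lift of $\zeta_i$.\end{proof}

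This completes the proof of Theorem \ref{D}. For the group of dimension $2r+2-1$ considered in \cite[\S 12.3]{AW}, it shows that $\rk\alpha_i$ is $0$ for $i\le r$ and is $1$ for $r<i\le2r$.

\section{An example}

\subsection{Specialising a central element}\label{Spec}
Let $z\in N\setminus N^p$ be central in $\Gamma$, and let $N'$ be the quotient of $N$ by the closed subgroup generated by $z$. This is again uniform. For a $kN$-module $M$, let $M_{\rm tors}$ be the submodule of elements killed by a power of $z-1$, and put
\[M^z:=M/(M_{\rm tors}+M(z-1)).\]
A similar reduction is used in \cite[\S 4.2]{W2}.

\begin{lem} We have $d(M^z)\le d(M)-1$. If $M$ is a $k\Gamma$-module, then $\tau_{N'}(M^z)=\tau_N(M)$.\end{lem}
\begin{proof} By (\ref{Known})(f) we may assume that $M_{\rm tors}=0$. All the factors of the infinite chain $M\supseteq M(z-1)\supseteq M(z-1)^2\supseteq\cdots$ are then isomorphic to $M^z$. The first claim follows because the canonical dimension is finitely partitive \cite[\S 5.3]{AB}. For the second, $P_*/P_*(z-1)$ is a free resolution of $M^z$ over $kN'$, so $H_*(N',M^z)=H_*(N,M)$.\end{proof}

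\subsection{Example}\label{CEx}
Let $p$ be odd. Let $L=L_1\oplus L_0$, where $L_1=\Zp^3$, the summand $L_0=\Lambda^2L_1$ is central, and $[x,y]=p\,x\wedge y$ for $x,y\in L_1$. Let $g$ be the involution which is $-1$ on $L_1$ and $1$ on $L_0$, and put $G=N\rtimes\langle g\rangle$ with $N=\exp L$. Then $d=6$, $\dim C_G(g)=3$ and $r(g)=1$. So $\beta(g)=4$, and $\Sigma_4$ is the orbit of $g$.

\begin{prop} For this group $\delta(g)=5$. In particular $\rk\alpha_4=0$, so the bound of Theorem \ref{C}(a) is not attained.\end{prop}

The idea is that a module of dimension $4$ would have to adapt to the radical of $\omega_\lambda$, which varies with $\lambda$, whereas its specialisations are controlled by data that are locally constant in $\lambda$.

\begin{proof} Lemma \ref{Constr}(ii) gives $\delta(g)\le5$. Let $M$ be a $kG$-module with $d(M)\le4$; we must show that $\tau_N(M)=0$. Put $A=kN$. As an $A$-module, $M$ has a finite filtration with cyclic factors $A/I_s$, each of dimension at most $4$.

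\emph{Leading coefficients.} Let $x_1,x_2,x_3$ be a basis of $L_1$, and let $z_1,z_2,z_3$ be the basis of $Z=\exp L_0$ corresponding to $x_2\wedge x_3$, $x_3\wedge x_1$, $x_1\wedge x_2$. Put $t_i=z_i-1$ and $\overline A=k[[N/Z]]$, a commutative power series ring in three variables. Using ordered monomials, write each element of $A$ as a power series in $t_1,t_2,t_3$ with coefficients in the vector space $\overline A$. Order the monomials in the $t_i$ lexicographically, comparing exponents of $t_3$ first and exponents of $t_1$ last. For $a\ne0$, let $\lc(a)\in\overline A$ be the coefficient of the least monomial that occurs, and put $\lc(0)=0$. With $\fa_s=\{\lc(a):a\in I_s\}$, the definitions give
\[(((A/I_s)^{z_3})^{z_2})^{z_1}=\overline A/\fa_s.\]
So $\fa_s$ is an ideal, and $\dim\overline A/\fa_s\le1$ by Lemma \ref{Spec}. Choose a finite set $\Phi_s$ of nonzero elements of $I_s$ whose leading coefficients generate $\fa_s$.

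\emph{Specialisation.} Let $\lambda:Z\to\Zp$ be a homomorphism with $\lambda(z_1)=1$. Put $A_\lambda=k[[N/\ker\lambda]]$, and let $h$ be the image of $t_1$, so that $A_\lambda/hA_\lambda=\overline A$. If $\lambda(z_i)$ has valuation $n_i$, then $t_i$ maps to $h^{p^{n_i}}$ times a unit of $k[[h]]$. Fix $n_2$ large, and then $n_3$ much larger, so that in every element of every $\Phi_s$ the least monomial has strictly smaller $h$-adic order than all the other monomials that occur. These choices define a nonempty open subset $\Omega$ of the plane $\lambda(z_1)=1$.

For $\lambda\in\Omega$, each $a\in\Phi_s$ maps to $h^ma'$ for some $m$, where $a'$ is a nonzero scalar multiple of $\lc(a)$ modulo $h$. Let $Q_s$ be the quotient of $A_\lambda/I_sA_\lambda$ by its $h$-power torsion. It follows that $Q_s/Q_sh$ is a quotient of $\overline A/\fa_s$.

\emph{Choice of $\lambda$.} The radical of the form $\lambda(x\wedge y)$ on $L_1$ is spanned by
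\[x_\lambda=\lambda(z_1)x_1+\lambda(z_2)x_2+\lambda(z_3)x_3.\]
As $\lambda$ varies over $\Omega$, these vectors are not confined to a finite union of proper subspaces. Only finitely many non-maximal primes $\mathfrak p$ of $\overline A$ contain some $\fa_s$. For each of them, $\{x\in N/Z:x-1\in\mathfrak p\}$ is a closed subgroup of $N/Z\cong L_1$. It is not open, since $\mathfrak p$ is not maximal, so it spans a proper subspace. Choose $\lambda\in\Omega$ with $x_\lambda$ outside all these subspaces, and let $\xi$ be the image of $\exp(x_\lambda)-1$ in $A_\lambda$. Then $\xi$ is central and each $\overline A/(\fa_s,\xi)$ is finite dimensional. By the topological Nakayama Lemma, $Q_s$ is finitely generated over the central subalgebra $B=k[[h,\xi]]$.

\emph{A determinant.} We finish with a standard device from the theory of quantum tori; compare \cite{MP}. Suppose that $Q_s\ne0$. As $Q_s$ has no $h$-torsion, there is a residue field $K$ of $B[1/h]$ such that $Q_s\otimes_BK$ is nonzero, of finite dimension $m$ say. The group $N$ acts $K$-linearly on this space, and the commutator $z_1^p$ of $\exp x_2$ and $\exp x_3$ acts as the scalar $(1+h)^p$. Taking determinants gives $(1+h)^{pm}=1$ in $K$. This is impossible, because $k[[h]]$ embeds in $K$.

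So every $Q_s$ is zero, and therefore $M\otimes_AA_\lambda$ is killed by a power of $h$. Let $z',z''$ be a basis of $\ker\lambda$. The module $(M^{z'})^{z''}$ is a quotient of $M\otimes_AA_\lambda$, so $((M^{z'})^{z''})^{z_1}=0$. Three applications of Lemma \ref{Spec} now give $\tau_N(M)=0$.\end{proof}

\end{document}
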